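\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\def\rr{\mathbb{R}}

\begin{document}

\title{A short proof of the near-equality case\\ of the Positive Mass Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Positive Mass Theorem, a complete asymptotically flat manifold of
nonnegative scalar curvature has positive mass unless it is Euclidean space.
D.~Lee proved that if an end of such a manifold is harmonically flat and has
small mass, then the metric is uniformly close to the Euclidean one far enough
out in that end. We give a short proof of Lee's theorem. We deform the metric
in the radial direction on one annulus. The first variation of the total scalar
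curvature then controls the Dirichlet energy of the logarithm of the conformal
factor, and the error is bounded by completing a square. The proof applies
outside any ball larger than the given one, and it gives an explicit rate.
\end{abstract}

\section{Introduction}

The Positive Mass Theorem is due to R.~Schoen and S.-T.~Yau in dimensions below
$8$ \cite{SY,Sch} and to E.~Witten for spin manifolds \cite{Wit}; for arbitrary
dimensions, see the recent work of S.~Brendle and Y.~Wang \cite{BW}. D.~Lee
\cite{Lee} showed that its rigidity statement is stable in a harmonically flat
end. His result is a step in the conformal flow proof of the Riemannian Penrose
inequality \cite{BL}, and it is still quoted in the account \cite{OAI} of the
extension of that proof to all dimensions by Y.~Bi and J.~Zhu \cite{BZ}. Our aim
is to simplify its proof. We begin with the definitions, which agree with those
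of \cite{Lee}.

\begin{defin}
A Riemannian manifold\footnote{We take $M$ to be connected. Otherwise, work on
the component containing the chosen end and leave the metric unchanged on the
others.} $(M^n,g)$, $n\geq3$, is \emph{asymptotically flat} if the complement of
some compact set consists of finitely many \emph{ends}, each with a coordinate
chart onto the exterior of a ball in $\rr^n$, in which
$$\partial^k(g_{ij}-\delta_{ij})=O(|x|^{-p-k})\quad(k=0,1,2),
\qquad R_g=O(|x|^{-q}).$$
Here $R_g$ is the scalar curvature, $p>(n-2)/2$, and $q>n$. The \emph{mass} of
an end is
$$m(g)=\frac{1}{2(n-1)\omega_{n-1}}\lim_{\rho\to\infty}
\int_{S_\rho}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x_j}{|x|}\,d\mu,$$
where $S_\rho=\{|x|=\rho\}$, $d\mu$ is Euclidean area, and $\omega_{n-1}$ is the
area of $S_1$.
\end{defin}

\begin{defin}
The \emph{Non-strict Positive Mass Theorem holds on $M$} if no complete
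asymptotically flat metric on $M$ with nonnegative scalar curvature has an end
of negative mass.
\end{defin}

We prove Lee's theorem in the following quantitative form.

\begin{thm}[Main Theorem]\label{main}
Suppose that the Non-strict Positive Mass Theorem holds on $M^n$, and that $g$
is a complete asymptotically flat metric on $M$ with $R_g\geq0$. Suppose that
one end has a chart $\rr^n\smallsetminus B_R(0)$ in which
$$g_{ij}=U^{\frac4{n-2}}\delta_{ij},$$
with $U$ positive, Euclidean harmonic, and tending to $1$ at infinity. Let $m$
be the mass of this end. If $m\leq R^{n-2}$, then for every $a>1$,
$$\sup_{|x|\geq aR}|U(x)-1|\leq C\left(\frac{m}{R^{n-2}}\right)^{1/4},$$
where $C>0$ depends only on $n$ and $a$.
\end{thm}

The statement in \cite{Lee} is that, for some $a=a(n)$ and every $\epsilon>0$,
there is $\delta=\delta(n,\epsilon)>0$ such that $m<\delta R^{n-2}$ implies
$\sup_{|x|>aR}|U-1|<\epsilon$. To recover it, take $a=2$ and
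$\delta=\min\{1,(\epsilon/C)^4\}$. In Appendix~\ref{sharp}, which is not needed
for the Main Theorem, we raise the exponent to the optimal value $1/2$.

As usual, the mass can be read off from the spherical harmonic expansion
\begin{equation}\label{expansion}
U(x)=1+\frac m2|x|^{2-n}+O(|x|^{1-n}).
\end{equation}
This expansion may be differentiated, and its remainder has mean zero on each
coordinate sphere.

Lee's argument follows the rigidity proof of Schoen and Yau \cite{SY}. He
perturbs $g$ by a cutoff of its Ricci tensor, restores zero scalar curvature by
a conformal change, and bounds the second derivative of the mass along the
resulting family. To make that bound independent of $M$, he constructs a global
barrier, which requires $a$ to be large, and proves uniform weighted Schauder
estimates. A separate argument reduces the general case to the scalar-flat case.

We keep the Schoen--Yau scheme, together with Lee's use of Harnack's inequality
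and of a uniform second-order error. The barrier, the uniform Schauder
estimates, the differentiation of the mass, and the scalar-flat reduction all
drop out. Instead we bound the mass from below by the \emph{energy} of the
conformal factor. The part of $M$ about which we know nothing contributes a
nonnegative amount to this energy, so we may discard it. We also replace the
Ricci perturbation by a purely radial one. Its first variation controls $U$
directly, by the short computation in Lemma~\ref{sphere}.

Bounding the mass by such an energy is not a new idea. It goes back to H.~Bray's
mass--capacity inequality \cite{Bra}, and it appears in recent papers of Bi
\cite[Section 2]{Bi} and of G.~Wang and Y.~Zhang \cite[Proposition 6.3]{WZ}. The
closest to our proof of Lemma~\ref{key} is Bi's argument. He combines the energy
bound with integration along rays and the first variation of total scalar
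curvature, to prove a rigidity theorem on a fixed manifold. What we add is the
uniformity in $M$ and the radial deformation. Wang and Zhang use minimal graphs
to prove a far-reaching stability theorem, in which a region of small boundary
area is removed from $M$. For spin manifolds, Lee's theorem holds for every
$a>1$ by a spinor argument of Bray \cite[Section 12]{Bra}; see
\cite[Appendix A]{Lee}. We use none of these results.

\section{Proof of Main Theorem}

After rescaling we have $R=1$, and $0\leq m\leq1$ by hypothesis. Fix $a>1$ and
set
$$b=a^{1/3},\qquad c=a^{2/3},\qquad E=\{|x|>1\},\qquad A=\{b\leq|x|\leq2a\}.$$
The letter $C$ denotes positive constants depending only on $n$ and $a$.
Derivatives and norms are Euclidean unless a subscript indicates a metric. The
metric $g$ is scalar-flat on $E$ because $U$ is harmonic. We write $r=|x|$,
$\ric$ for the Ricci tensor of $g$, $\ric_{rr}=\ric(\partial_r,\partial_r)$, and
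$$\kappa=\frac{(n-2)\omega_{n-1}}2,\qquad w=\log U,\qquad
D(\rho)=\int_{|x|>\rho}|\nabla w|^2\,dx.$$
By (\ref{expansion}), $D(\rho)$ is finite for $\rho>1$, and
$\int_{S_\rho}\partial_rw\,d\mu\to-\kappa m$ as $\rho\to\infty$.

The first lemma explains why a radial deformation is enough.

\begin{lem}\label{sphere}
For every $r>1$,
$$\int_{S_r}\ric_{rr}\,d\mu\geq\frac{2(n-1)}r\bigl(D(r)-\kappa m\bigr).$$
\end{lem}

\begin{proof}
Since $U$ is harmonic, $\Delta w=-|\nabla w|^2$. The formula for the Ricci
tensor of a conformal metric therefore gives
$$\ric_{ij}=-2\,\partial_i\partial_jw+\frac4{n-2}\,\partial_iw\,\partial_jw
-\frac2{n-2}|\nabla w|^2\delta_{ij}.$$
In polar coordinates, the equation for $w$ reads
$-\partial_r^2w=\frac{n-1}r\partial_rw+\Delta_{S_r}w+|\nabla w|^2$. Hence
$$\ric_{rr}=\frac{2(n-1)}r\,\partial_rw+2\Delta_{S_r}w
+\frac4{n-2}(\partial_rw)^2+\frac{2(n-3)}{n-2}|\nabla w|^2.$$
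The last two terms are nonnegative, and $\Delta_{S_r}w$ integrates to zero over
$S_r$. Finally, integrating $\Delta w=-|\nabla w|^2$ over the exterior of $S_r$
gives $\int_{S_r}\partial_rw\,d\mu=D(r)-\kappa m$.
\end{proof}

Next we record two elementary estimates in $\rr^n$.

\begin{lem}\label{elementary}
On $\{|x|\geq b\}$ we have $1/C\leq U\leq C$ and $|\nabla U|+|\nabla^2U|\leq C$.
Moreover, if $v$ is locally Lipschitz on $E$ and tends to $0$ at infinity, then
\begin{equation}\label{ray}
\int_{\rho<|x|<2a}v^2\,dx\leq C\int_{|x|>\rho}|\nabla v|^2\,dx
\qquad(b\leq\rho<2a).
\end{equation}
\end{lem}

\begin{proof}
The mean of $U$ on $S_r$ is $1+\frac m2r^{2-n}\in[1,\frac32]$. Harnack's
inequality on the spheres $S_r$, $r\geq\sqrt b$, therefore bounds $U$ above and
below. Interior estimates for harmonic functions then bound its derivatives. For
(\ref{ray}), apply the Cauchy--Schwarz inequality along the ray through a unit
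vector $\theta$:
$$v(r\theta)^2\leq\left(\int_r^\infty|\nabla v(t\theta)|\,dt\right)^2
\leq\frac{r^{2-n}}{n-2}\int_r^\infty|\nabla v(t\theta)|^2t^{n-1}\,dt.$$
Multiply by $r^{n-1}$ and integrate in $\theta$ and in $r\in(\rho,2a)$.
\end{proof}

The rest of $M$ enters only through the next lemma.

\begin{lem}\label{key}
Every smooth symmetric $2$-tensor $h$ on $M$ with support in $A$ satisfies
$$\int_A\langle h,\ric\rangle_g\,dV_g\leq C\sqrt m\,|h|_{C^2}.$$
\end{lem}

We postpone its proof and first deduce the Main Theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a smooth function $\psi\geq0$ with support in $[b,c]$ and integral $1$, and
let
$$h=\psi(r)\,U^{\frac{8-2n}{n-2}}\,dr\otimes dr.$$
The power of $U$ is chosen so that
$\langle h,\ric\rangle_g\,dV_g=\psi(r)\ric_{rr}\,dx$. By Lemma~\ref{elementary},
$|h|_{C^2}\leq C$. Lemmas \ref{sphere} and \ref{key} now give
$$\int_b^c\frac{2(n-1)}r\,\psi(r)\bigl(D(r)-\kappa m\bigr)\,dr\leq C\sqrt m.$$
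Since $D$ is nonincreasing and $m\leq\sqrt m$, it follows that
$D(c)\leq C\sqrt m$.

The upper bound on $U$ gives $|U-1|\leq C|w|$ for $|x|\geq b$. So (\ref{ray}),
applied to $w$, yields
\begin{equation}\label{ltwo}
\int_{\rho<|x|<2a}(U-1)^2\,dx\leq C\,D(\rho)\qquad(b\leq\rho<2a).
\end{equation}
Take $\rho=c$ and use the mean value property on balls of radius $a-c$ centered
on $S_a$. This shows that $|U-1|\leq C\,D(c)^{1/2}\leq Cm^{1/4}$ on $S_a$. The
maximum principle extends the bound to $|x|\geq a$.
\end{proof}

To prove Lemma~\ref{key} we need the standard existence theorem for linear
equations on an asymptotically flat manifold $(M,\gamma)$; see
\cite[Section 9]{LP} and \cite[Appendix A]{GR}. Let $C^{k,\alpha}_\sigma(M)$,
$0<\alpha<1$, be the usual weighted H\"older space, whose elements have $j$-th
derivatives of size $O(|x|^{\sigma-j})$ in every end for $j\leq k$. The theorem
says that \emph{if $V$ is smooth with compact support and $2-n<\sigma<0$, then
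$$\Delta_\gamma-V:C^{2,\alpha}_\sigma(M)\longrightarrow
C^{0,\alpha}_{\sigma-2}(M)$$
is an isomorphism as soon as it is injective.} We need no bound on the inverse.
We fix $\sigma$ with $2-n<\sigma<(2-n)/2$, so that the product of two elements
of $C^{2,\alpha}_\sigma(M)$ leaves no boundary term at infinity in Green's
formula.

\begin{proof}[Proof of Lemma \ref{key}]
We may assume that $|h|_{C^2}=1$. Let $I=\int_A\langle h,\ric\rangle_g\,dV_g$ and
$g_s=g-sh$, and let a subscript $s$ refer to $g_s$. Throughout, $0<s\leq s_0$,
where $s_0$ is small and depends only on $n$ and $a$. By
Lemma~\ref{elementary}, $g_s$ is uniformly equivalent to the Euclidean metric on
$\{|x|\geq b\}$ and uniformly bounded in $C^2(A)$. Define
$$V=\frac{n-2}{4(n-1)}R_s\ \text{ on }A,\qquad V=0\ \text{ on }M\smallsetminus A.$$
This function is smooth because $R_s=0$ on $E\smallsetminus A$. On $A$ we have
$R_0=0$ and
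$\partial_sR_s|_{s=0}=\langle h,\ric\rangle_g-\dv_g(\dv_gh-d\tr_gh)$. The
divergence integrates to zero, so Taylor's theorem gives
\begin{equation}\label{taylor}
|V|\leq Cs,\qquad\int_MV\,dV_s\geq\frac{n-2}{4(n-1)}\,sI-Cs^2.
\end{equation}

\emph{Step 1: A lower bound for the energy.} Put
$Q(u)=\int_M(|\nabla u|_s^2+Vu^2)\,dV_s$. Let $v$ be a locally Lipschitz function
on $M$ that tends to $0$ at the infinity of $E$; we ask nothing of it in the
other ends. By (\ref{ray}), $\int_Av^2\,dV_s\leq K\int_M|\nabla v|_s^2\,dV_s$
with $K=K(n,a)$. Choose $s_0$ so small that $K|V|\leq\frac12$. Then
\begin{equation}\label{coercive}
Q(v)\geq\frac12\int_M|\nabla v|_s^2\,dV_s\geq\frac1{2K}\int_Av^2\,dV_s.
\end{equation}
Completing the square, we obtain
\begin{equation}\label{square}
Q(1+v)\geq\int_A\left(V+2Vv+\frac{v^2}{2K}\right)dV_s
\geq\int_A(V-2KV^2)\,dV_s.
\end{equation}

\emph{Step 2: The conformal factor.} If $v\in C^{2,\alpha}_\sigma(M)$ and
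$\Delta_sv=Vv$, then $Q(v)=0$ by Green's formula, so $v=0$ by (\ref{coercive}).
Thus $\Delta_s-V$ is an isomorphism. Fix a smooth $\chi$ that equals $1$ for
large $|x|$ in $E$ and vanishes outside $E$. For each $t\in(0,1]$ we can then
solve
$$\Delta_su=Vu,\qquad u-\bigl(t+(1-t)\chi\bigr)\in C^{2,\alpha}_\sigma(M).$$
The solution is smooth and depends affinely on $t$. It tends to $1$ in $E$ and to
$t$ in the other ends, if there are any. In particular $u_-=\min(u,0)$ has
compact support. Testing the equation with $u_-$ gives $Q(u_-)=0$, so $u_-=0$ by
(\ref{coercive}). By the strong maximum principle, $u>0$.

\emph{Step 3: The mass.} The metric $\tilde g=u^{\frac4{n-2}}g_s$ is complete,
and it is asymptotically flat once the coordinates in the other ends are dilated.
Its scalar curvature is
$$u^{-\frac4{n-2}}\left(R_s-\frac{4(n-1)}{n-2}V\right),$$
which vanishes on $A$ and equals $u^{-\frac4{n-2}}R_g\geq0$ elsewhere. Since the
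Non-strict Positive Mass Theorem holds on $M$, the mass $m(\tilde g)$ of $E$ is
nonnegative.

Let $\Phi$ be the outward $g_s$-flux of $\nabla u$ through a large sphere in $E$,
and let $\Phi'$ be the total outward flux through large spheres in the other
ends. Neither depends on the spheres, because $\Delta_su=0$ outside $A$. Far out
in $E$ we have $\tilde g_{ij}=(uU)^{\frac4{n-2}}\delta_{ij}$ with $uU$ harmonic.
Applying (\ref{expansion}) to $uU$ and to $U$ gives
$\kappa\,m(\tilde g)=\kappa m-\Phi$. Green's formula gives $Q(u)=\Phi+t\Phi'$.
Therefore
$$\kappa m\geq\Phi=Q(u)-t\Phi'.$$
Now $\Phi'$ is affine in $t$, so $t\Phi'\to0$ as $t\to0$. Applying (\ref{square})
to $v=u-1$, letting $t\to0$, and using (\ref{taylor}), we arrive at
$$\kappa m\geq\frac{n-2}{4(n-1)}\,sI-Cs^2.$$
That is, $I\leq C(m/s+s)$ for all $0<s\leq s_0$. Take $s=s_0\sqrt m$ if $m>0$,
and let $s\to0$ if $m=0$.
\end{proof}

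\appendix
\section{The sharp rate}\label{sharp}

The factor $|h|_{C^2}$ in Lemma~\ref{key} can be put to use by choosing a
deformation that is small when $U$ is close to $1$.

\begin{thm}
Theorem \ref{main} remains true with the exponent $1/2$ in place of $1/4$. It is
false for every larger exponent.
\end{thm}

\begin{proof}
We keep the notation of Section 2. On $E$ the tensor $\ric$ is trace-free and
divergence-free, and $r\partial_r$ is a conformal Killing field of $g$. So
$\ric(r\partial_r,\cdot)$ is divergence-free, and its flux
$r\int_{S_r}U^2\ric_{rr}\,d\mu$ does not depend on $r$. By (\ref{expansion}), the
flux equals $-2(n-1)\kappa m$. (This is the familiar expression for the mass in
terms of the Ricci tensor; see \cite{MT}.) Combining this with
Lemma~\ref{sphere}, we find that
\begin{equation}\label{refined}
\int_{S_r}(1-U^2)\ric_{rr}\,d\mu\geq\frac{2(n-1)}r\,D(r).
\end{equation}

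Given $\rho\in(b,c]$, put $d=(\rho-b)/4$ and $\rho'=(\rho+b)/2$. Choose
$\psi\geq0$ with support in $[\rho-d,\rho]$, integral $1$, and
$|\psi^{(k)}|\leq Cd^{-1-k}$ for $k\leq2$. Let
$$h=\psi(r)(1-U^2)\,U^{\frac{8-2n}{n-2}}\,dr\otimes dr.$$
An open ball of radius $d$ centered in the support of $h$ lies in
$\{\rho'<|x|<2a\}$. By (\ref{ltwo}) and interior estimates,
$|\nabla^k(U-1)|\leq Cd^{-k-n/2}D(\rho')^{1/2}$ on that support for $k\leq2$.
Hence $|h|_{C^2}\leq Cd^{-3-n/2}D(\rho')^{1/2}$. Lemma~\ref{key} and
(\ref{refined}) give $D(\rho)\leq C\sqrt m\,d^{-3-n/2}D(\rho')^{1/2}$, or
equivalently
$$(\rho-b)^{n+6}D(\rho)\leq C\sqrt m\,\bigl[(\rho'-b)^{n+6}D(\rho')\bigr]^{1/2}.$$
The supremum $S$ of the left side over $\rho\in(b,c]$ is finite and satisfies
$S\leq C\sqrt{mS}$. Thus $D(c)\leq Cm$, and the last paragraph of the proof of
Theorem~\ref{main} gives $|U-1|\leq Cm^{1/2}$ for $|x|\geq a$.

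For optimality, take a nonzero smooth radial function $\phi\geq0$ supported in
$B_{1/2}(0)$, and consider on $\rr^n$ the metrics
$$\gamma_s=dx_1^2+\cdots+dx_{n-1}^2+(1+s\phi)^2dx_n^2.$$
They satisfy $R_{\gamma_s}dV_{\gamma_s}=-2s\,\Delta'\phi\,dx$, where
$\Delta'=\Delta-\partial_n^2$. By the Implicit Function Theorem, for small $s$
there are positive functions $U_s=1+s\dot U+O(s^2)$, with the expansion valid in
$C^{2,\alpha}_\sigma(\rr^n)$, such that $U_s^{\frac4{n-2}}\gamma_s$ is
scalar-flat. These metrics satisfy the hypotheses of Theorem~\ref{main} with
$R=1$. Since $R_{\gamma_s}$ integrates to zero, their masses are
$$-\frac{n-2}{4(n-1)\kappa}\int_{\rr^n}R_{\gamma_s}(U_s-1)\,dV_{\gamma_s}=O(s^2).$$
On the other hand, $\Delta\dot U=-\frac{n-2}{2(n-1)}\Delta'\phi$. So for $|x|>1$
the function $\dot U$ is a nonzero multiple of $\partial_n^2|x|^{2-n}$, and
$\sup_{|x|\geq a}|U_s-1|$ is at least a positive multiple of $|s|$.
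\end{proof}

\end{document}
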